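\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,titlesec,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{para}[defn]{}
\newtheorem{egg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Sys}{\mathscr{S}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\TMod}{\mathsf{TMod}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cont}{\mathfrak{c}}

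\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Topological abelian groups form a universal\\ concrete additive category}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a preadditive category embeds fully into the category of Hausdorff topological abelian groups if and only if it admits a faithful additive functor to abelian groups. We prove the corresponding result for real and complex linear categories and topological vector spaces. These are additive counterparts of the universality theorem of Hedrl\'in and Ku\v cera, and they need no hypothesis on large cardinals. It follows that every ring is the ring of continuous endomorphisms of a topological abelian group, which may be taken to be metrizable, and that every real or complex unital algebra is the algebra of all operators on a topological vector space. We also show that the orthogonal subcategory problem has a negative answer for topological groups and for topological vector spaces, whereas for discrete abelian groups its answer depends on weak Vop\v enka's principle.
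\end{abstract}

\section{Introduction}

A category is \emph{concrete} if it admits a faithful functor to sets, and a concrete category is \emph{universal} if every concrete category embeds fully into it. Trnkov\'a \cite{Trnkova} showed by abstract constructions that universal categories exist in several senses, including additive ones. Hedrl\'in and Ku\v cera then found a familiar example: the category of hypergraphs is universal, and so is the category of graphs provided that the measurable cardinals are bounded (see \cite[Chapter III]{PT}). Koubek \cite{Koubek} proved that paracompact spaces are universal if one disregards constant maps.

The known results for familiar \emph{additive} categories are more restricted. For categories with one object, the problem is to realize a given ring as an endomorphism ring. Corner \cite{Corner} realized the countable reduced torsion-free rings by abelian groups, and Dugas and G\"obel \cite{DG} realized the cotorsion-free rings. Some restriction is necessary, since $\Q\times\Q$ is not the endomorphism ring of an abelian group. For large categories, Prze\'zdziecki \cite{Prz} embedded the free preadditive category on the category of graphs fully into abelian groups; see also \cite{GP}. He used this to settle a problem of Isbell \cite{Isbell}, showing that all orthogonal subcategories of abelian groups are reflective iff weak Vop\v enka's principle holds. These embeddings concern categories whose hom-groups are free. Moreover, Vop\v enka's principle forbids a rigid proper class of modules over any fixed ring, so that no module category can be shown to be universal without some set-theoretic hypothesis. On the topological side, Waelbroeck \cite{Waelbroeck} and Kalton and Roberts \cite{KR} constructed infinite-dimensional topological vector spaces whose only operators are the scalars. Very recently, Genevois and Paolini \cite{GenP} embedded a category of inverse systems of graphs into non-abelian topological groups, fully up to conjugation and trivial homomorphisms.

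To our knowledge, these results leave open whether some classical additive category contains \emph{every} concrete additive category as a full subcategory. In this paper we show that the category of Hausdorff topological abelian groups does so, and that Hausdorff topological vector spaces play the same role for real and complex linear categories (Theorem \ref{main}). The embedding is full in the strict sense, it places no restriction on the hom-groups, and it is available whether or not large cardinals exist.

The paper is organized as follows. After fixing conventions in Section \ref{notation}, we show in Section \ref{systems} that the morphisms of a concrete linear category can be recovered from a class of linked functors, of which only a set are nonzero at any given object. The plan of treating the objects one at a time along a well-ordering goes back to Hedrl\'in and Ku\v cera and to Freyd \cite{Freyd}. The main new ingredient is a functor that vanishes at a given object and detects every map that does not factor through finitely many copies of that object (\ref{separation}, \ref{onestep}).

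In Section \ref{quivers} we encode such a class of functors by a single module carrying ten topologies. There we use a transfinite shift, in the spirit of the rigid relations of \cite{VPH}, and the familiar device of replacing operators by their graphs (cf.\ \cite{Brenner}). In Section \ref{merging} we replace finitely many topologies by one. For this we combine convergence in measure, as in the construction of Hartman and Mycielski \cite{HM}, with the classical method of eliminating unwanted maps by transfinite induction (cf.\ \cite{deGroot}). In Section \ref{embedding} we assemble the embedding theorem and apply it to endomorphism rings and to non-additive categories. In Section \ref{orthogonal} we apply it to the orthogonal subcategory problem.

We do not address completeness. Our construction gives no control over it, and we do not know whether complete topological abelian groups already form a universal concrete additive category.

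\section{Notation and terminology}
\label{notation}

We work in G\"odel--Bernays set theory with global choice, as is customary for universality theorems. All categories are locally small, and rings and algebras are associative and unital. We write $\cont=2^{\aleph_0}$.

Throughout, $\K$ is one of $\Z$, $\R$, $\CC$. The words \emph{module} and \emph{linear}, and the symbols $\Hom$ and $\otimes$, refer to $\K$. Thus if $\K=\Z$ then a linear category is a preadditive category; we never require biproducts. A \emph{topological module} is a topological abelian group if $\K=\Z$ and a topological vector space otherwise. We write $\Mod$ for the category of modules, and $\TMod$ for the category of \emph{Hausdorff} topological modules and continuous linear maps.

\begin{defn}
A linear category $\C$ is \textbf{concrete} if it admits a faithful linear functor $\C\to\Mod$. \qed
\end{defn}

\begin{para}\label{duality}
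Let $\T=\R/\Z$ if $\K=\Z$, and let $\T=\K$ otherwise. If $N$ is a submodule of $M$ and $x\in M\setminus N$, then some linear map $M\to\T$ vanishes on $N$ but not at $x$. We write $M^*=\Hom(M,\T)$, and we write $M^\vee$ for $M^*$ with the topology of pointwise convergence. By Pontryagin duality or weak$^*$ duality, respectively, every continuous linear map $M^\vee\to\T$ is evaluation at a unique element of $M$. Hence transposition is a bijection from the linear maps $N\to M$ to the continuous linear maps $M^\vee\to N^\vee$. \qed
\end{para}

\begin{para}\label{fine}
The \emph{fine} topology on a module is the discrete topology if $\K=\Z$, and the finest locally convex topology otherwise. It is Hausdorff, and all linear maps are continuous for the fine topologies. For a submodule $N\subseteq M$, let $\tau_N$ be the inverse image of the fine topology of $M/N$. The $\tau_N$-closure of $0$ is $N$. It follows that a linear map $g:M\to M'$ is continuous for $\tau_N$ and $\tau_{N'}$ iff $g(N)\subseteq N'$. \qed
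\end{para}

\section{Systems of functors and compatible families}
\label{systems}

In this section we fix a linear category $\C$. By a \emph{functor} we mean a linear functor $\C\to\Mod$ or $\C^\op\to\Mod$, called covariant or contravariant accordingly. For a functor $F$, we write $F^*$ for the functor $a\mapsto(Fa)^*$, which has the opposite variance.

\begin{defn}
A \textbf{system} on $\C$ is a family of functors, its \textbf{members}, together with a family of \textbf{links}; both families may be indexed by proper classes. A link is either a natural transformation between two members of the same variance, or a \textbf{duality link}, which joins a member $F$ to a member of the form $F^*$.

A \textbf{compatible family} $g:a\rightsquigarrow b$ consists of a linear map $g_F:Fa\to Fb$ for each covariant member $F$ and a linear map $g_G:Gb\to Ga$ for each contravariant member $G$. We require that these maps commute with the natural transformations in the system, and that $g_{F^*}$ be the transpose of $g_F$ for each duality link. \qed
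\end{defn}

\noindent Linear combinations of compatible families are compatible. Every morphism $f:a\to b$ induces a compatible family $(Ff)_F$, which we again denote by $f$.

\begin{defn}\label{admissible}
A system is \textbf{admissible} if it satisfies the following conditions:
\begin{enumerate}[leftmargin=*]
\item For each object $a$, we have $Fa=0$ for all but a set of members $F$.
\item Each member takes part in only a set of links, except that a covariant member may be the domain of a proper class of natural transformations.
\end{enumerate}
It is \textbf{complete} if every compatible family is induced by a unique morphism of $\C$. \qed
\end{defn}

\subsection{Factoring out one object}

We fix a covariant functor $U$ and an object $s$. Let $\kappa=\max(|Us|,\aleph_0)$, let $X=\kappa^+$, and let $Z=2^{\kappa^+}$. We write $V$ for the functor $a\mapsto(Ua)^X$. We write $I(a,b)$ for the set of all finite sums $\sum_{i=1}^n h_ik_i$ with $k_i:a\to s$ and $h_i:s\to b$ in $\C$. The point of the following lemma is that the sizes of $X$ and $Z$ do not depend on $a$ or $b$.

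\begin{lem}\label{separation}
Let $g:Ua\to Ub$ be a linear map that is not of the form $Uf$ with $f\in I(a,b)$. Then there is a linear map $y:Vb\to\T^Z$ such that $y\circ g^X\neq y\circ Vf$ for all $f\in I(a,b)$.
\end{lem}

\begin{proof}
Let $Y=\im g$ if $|\im g|\leq\kappa$, and otherwise let $Y$ be a subset of $\im g$ of cardinality $\kappa^+$. For $v=(v_1,\dots,v_n)\in(Vs)^n$, consider the submodule
\[ M_v=\Big\{\sum_{i=1}^n (Vh_i)(v_i)\;\Big|\;h_1,\dots,h_n:s\to b\Big\}\subseteq Vb. \]
Call a pair $(u,v)$ \emph{separated} if $u\in Y^X$, $v\in(Vs)^n$ for some $n$, and $u\notin M_v$. There are at most $2^{\kappa^+}$ separated pairs. For each of them, use \ref{duality} to choose a linear map $\chi_{u,v}:Vb\to\T$ that vanishes on $M_v$ but not at $u$. Let $y:Vb\to\T^Z$ be a linear map having all the $\chi_{u,v}$ among its coordinates.

Now let $f=\sum_{i=1}^n h_ik_i\in I(a,b)$. The set of tuples
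\[ \big(gz,(Uk_1)z,\dots,(Uk_n)z\big),\qquad z\in g^{-1}(Y), \]
is a nonempty subset of $Y\times(Us)^n$, so it has at most $\kappa^+$ elements. Choose $x=(x_\xi)_{\xi\in X}\in Va$, with all $x_\xi\in g^{-1}(Y)$, such that each of these tuples arises from some $x_\xi$. Put $u=g^X(x)\in Y^X$ and $v_i=(Vk_i)x$.

We claim that $(u,v)$ is separated. If not, then $u=\sum_i(Vh'_i)(v_i)$ for some $h'_i:s\to b$. Let $f'=\sum_i h'_ik_i\in I(a,b)$. By the choice of $x$, the maps $g$ and $Uf'$ agree on all of $g^{-1}(Y)$. Hence $Y\subseteq\im Uf'\subseteq\sum_i\im Uh'_i$, so that $|Y|\leq\kappa$. But then $Y=\im g$, so $g^{-1}(Y)=Ua$ and $g=Uf'$, contrary to hypothesis.

Thus $\chi_{u,v}$ is a coordinate of $y$. It is nonzero at $g^X(x)=u$, and it vanishes at $(Vf)x=\sum_i(Vh_i)(v_i)\in M_v$.
\end{proof}

\begin{para}\label{step}
We now define a system $\Sys(U,s)$. Let $H=(V^*)^Z$, so that $Ha=\Hom(Va,\T^Z)$. Let $T$ range over the set of submodules of $Hs$ such that $t\circ Ve\in T$ for all $t\in T$ and $e:s\to s$. For each such $T$, put
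\begin{align*}
H_Ta&=\{\,y\in Ha\mid y\circ Vh\in T\text{ for all }h:s\to a\,\},\\
N_Ta&=\Big\{\sum_{i=1}^n t_i\circ Vk_i\;\Big|\;n\geq0,\ t_i\in T,\ k_i:a\to s\Big\}.
\end{align*}
These are subfunctors of $H$, and the condition on $T$ ensures that $N_T\subseteq H_T$. Let
\[ R=\bigoplus_T H_T/N_T,\qquad Q=R^*. \]
The members of $\Sys(U,s)$ are the covariant functors $U,V,Q$ and the contravariant functors $V^*,H,H_T,R$. Its links are the projections $V\to U$, the duality link joining $V$ to $V^*$, the projections $H\to V^*$, the inclusions $H_T\to H$, the canonical maps $H_T\to R$, and the duality link joining $R$ to $Q$. Both the members and the links form sets. \qed
\end{para}

\begin{prop}\label{onestep}
The system $\Sys(U,s)$ has the following properties:
\begin{enumerate}[leftmargin=*]
\item If $Ua=0$ then every member vanishes at $a$. Also $Qs=0$.
\item A compatible family $g$ with $g_U=0$ is zero.
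\item If $g:a\rightsquigarrow b$ is a compatible family with $g_Q=0$, then $g_U=Uf$ for some $f:a\to b$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion of (1) is immediate. If $y\in H_Ts$, then taking $h=1_s$ gives $y\in T$, and so $y=y\circ V1_s\in N_Ts$. Hence $Rs=0$ and $Qs=0$.

Let $g:a\rightsquigarrow b$ be compatible. The first four kinds of links show successively that $g_V=(g_U)^X$, that $g_{V^*}$ and $g_H$ are given by precomposition with $g_V$, and that $g_{H_T}$ is a restriction of $g_H$. The maps $g_{H_T}$ determine $g_R$, because the images of the $H_Tb$ generate $Rb$. Finally, $g_Q$ is the transpose of $g_R$. This proves (2).

For (3), suppose that $g_Q=0$, so that $g_R=0$ by \ref{duality}. Let $y\in Hb$ be arbitrary, and put $T=\{y\circ Vh\mid h:s\to b\}$. This is one of the submodules considered in \ref{step}, and $y\in H_Tb$. Since $g_R=0$, the element $g_{H_T}(y)=y\circ(g_U)^X$ of $H_Ta$ lies in $N_Ta$. Therefore
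\[ y\circ(g_U)^X=\sum_{i}y\circ Vh_i\circ Vk_i=y\circ V\Big(\sum_i h_ik_i\Big) \]
for some $h_i:s\to b$ and $k_i:a\to s$. As $y$ was arbitrary, \ref{separation} shows that $g_U=Uf$ for some $f\in I(a,b)$.
\end{proof}

\subsection{Factoring out all objects}

We now iterate \ref{step} along the ordinals.

\begin{theo}\label{completesystem}
Every concrete linear category carries a complete admissible system.
\end{theo}

\begin{proof}
We may assume that $\C$ is nonempty. Choose a faithful covariant functor $Q_0$ and a surjection $\beta\mapsto a_\beta$ from the ordinals onto the objects of $\C$. Given $Q_\beta$, let $Q_{\beta+1}$ be the member $Q$ of the system $\Sys_\beta=\Sys(Q_\beta,a_\beta)$. For a limit ordinal $\delta$, let $Q_\delta$ be the quotient of $\prod_{\beta<\delta}Q_\beta$ by the subfunctor consisting of the families that vanish at all sufficiently large $\beta<\delta$.

This recursion is legitimate even though the $Q_\beta$ may be proper classes. Indeed, on any small full subcategory that contains $a_\gamma$ for all $\gamma<\beta$, it defines $Q_\beta$ by an ordinary recursion on sets. The resulting functors agree on overlaps, because the value of \ref{step} at an object $a$ involves only $a$, $s$, and the morphisms among them.

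By \ref{onestep}(1) and induction, $Q_\beta a_\gamma=0$ whenever $\gamma<\beta$, and then every member of $\Sys_\beta$ vanishes at $a_\gamma$. In particular, the product $W=\prod_\beta Q_\beta$ over all ordinals is a well-defined functor. For each limit ordinal $\delta$, let $q_\delta:W\to Q_\delta$ be the projection onto $\prod_{\beta<\delta}Q_\beta$ followed by the quotient map. It is surjective at each object.

Let $\Sys$ be the union of the systems $\Sys_\beta$, with the further member $W$ and with the projections $W\to Q_\beta$ and the maps $q_\delta$ as further links. This system is admissible. Given a compatible family $g:a\rightsquigarrow b$, write $g_\beta$ for $g_{Q_\beta}$. Compatibility with the projections says that $g_W=\prod_\beta g_\beta$.

We first show that $g_0=0$ implies $g=0$. If $g_\beta=0$, then $g$ vanishes on $\Sys_\beta$ by \ref{onestep}(2), and in particular $g_{\beta+1}=0$. If $\delta$ is a limit and $g_\beta=0$ for all $\beta<\delta$, then $g_\delta q_\delta=q_\delta g_W=0$, so $g_\delta=0$. Thus all $g_\beta$ vanish, and hence so does $g_W$.

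Now let $g$ be arbitrary. Since $Q_\beta a=0$ for large $\beta$, there is a least ordinal $\beta$ such that $g_\beta=Q_\beta f$ for some $f:a\to b$. Put $g'=g-f$. Then $g'_\beta=0$, while for $\gamma<\beta$ the map $g'_\gamma$ is not induced by any morphism of $\C$. By \ref{onestep}(3), $\beta$ is not a successor. Suppose that $\beta$ is a limit. Each $g'_\gamma$ with $\gamma<\beta$ is nonzero, so there is $x=(x_\gamma)\in Wa$ with $g'_\gamma x_\gamma\neq0$ for all $\gamma<\beta$. Then $g'_\beta q_\beta x=q_\beta g'_Wx\neq0$, a contradiction. Hence $\beta=0$, and $g'=0$ by the previous paragraph. So $g$ is induced by $f$, which is unique because $Q_0$ is faithful.
\end{proof}

\section{Representations of large quivers}
\label{quivers}

We next express compatible families as continuous linear maps, in two stages.

\begin{defn}
A \textbf{quiver} $\Gamma$ consists of a class of vertices and a class of arrows $e:s(e)\to t(e)$, such that each vertex is the target of only a set of arrows. A \textbf{representation} $X$ of $\Gamma$ consists of Hausdorff topological modules $X_v$ indexed by the vertices, all but a set of which are zero, and linear maps $\varphi_e:X_{s(e)}\to X_{t(e)}$ indexed by the arrows. The maps $\varphi_e$ need not be continuous. A morphism $X\to X'$ is a family of continuous linear maps $g_v:X_v\to X'_v$ with $\varphi'_eg_{s(e)}=g_{t(e)}\varphi_e$ for all $e$. We write $\Rep(\Gamma)$ for the resulting linear category. \qed
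\end{defn}

\begin{prop}\label{toquiver}
For every concrete linear category $\C$, there are a quiver $\Gamma$ and a fully faithful linear functor $\C\to\Rep(\Gamma)$.
\end{prop}

\begin{proof}
Take a complete admissible system on $\C$, by \ref{completesystem}. The vertices of $\Gamma$ will be its members, with one arrow for each link. Given an object $a$, place at a covariant member $F$ the module $Fa$ with its fine topology, and place at a contravariant member $G$ the topological module $(Ga)^\vee$. Represent the links as follows.
\begin{itemize}[leftmargin=*]
\item A natural transformation between covariant members is represented by its component at $a$. One between contravariant members is represented by the transpose of its component, so its arrow points in the opposite direction.
\item A duality link from a covariant $F$ to $F^*$ is represented by the evaluation map $Fa\to(F^*a)^\vee$.
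\item A duality link from a contravariant $G$ to $G^*$ is represented by the identity map $G^*a\to(Ga)^\vee$.
\end{itemize}
By \ref{admissible}, $\Gamma$ is a quiver and we have defined a representation $\Phi a$, linearly functorial in $a$. By \ref{fine} and \ref{duality}, a family of continuous linear maps from the components of $\Phi a$ to those of $\Phi b$ amounts to a family of linear maps $g_F:Fa\to Fb$ and $g_G:Gb\to Ga$. It commutes with the arrows precisely when the latter family is compatible. So $\Phi$ is fully faithful, by completeness.
\end{proof}

\begin{defn}
For $n\geq1$, let $\TMod_n$ be the linear category whose objects are modules equipped with $n$ topologies $\tau_1,\dots,\tau_n$, each making the module a topological module that need not be Hausdorff. Its morphisms are the linear maps that are continuous from $\tau_i$ to $\tau'_i$ for each $i$. \qed
\end{defn}

\begin{theo}\label{toten}
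For every quiver $\Gamma$, there is a fully faithful linear functor $\Rep(\Gamma)\to\TMod_{10}$.
\end{theo}

\begin{proof}
Let $J$ be the disjoint union of the classes of vertices and arrows of $\Gamma$, and choose an injection $j\mapsto\alpha_j$ of $J$ into the ordinals. Given a representation $X$, put $X_e=X_{t(e)}$ for each arrow $e$. Then $X_j=0$ for all but a set of $j\in J$. Let $A=\prod_jX_j$, with the product topology. Define linear maps $p,q:A\to A$ by
\[ (px)_v=(qx)_v=0,\qquad (px)_e=x_{t(e)},\qquad (qx)_e=\varphi_e(x_{s(e)}) \]
for vertices $v$ and arrows $e$.

Let $B=\bigoplus_j\bigoplus_{\xi\leq\alpha_j}X_j$. For $x\in X_j$, write $[x]_\xi$ for the copy of $x$ in position $(j,\xi)$ if $\xi\leq\alpha_j$, and put $[x]_\xi=0$ if $\xi>\alpha_j$. Consider the linear map $B\to\prod_j\prod_{\eta\leq\alpha_j}X_j$ that sends $[x]_\xi$ to the family with entry $x$ at each $(j,\eta)$ such that $\xi\leq\eta\leq\alpha_j$, and with all other entries $0$. This map is injective, as one sees by considering for each $j$ the least position with a nonzero component. Give $B$ the induced topology, which is Hausdorff. For every limit ordinal $\delta$ we have
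\begin{equation}\label{limit}
[x]_\xi\longrightarrow[x]_\delta\qquad\text{as }\xi\text{ increases to }\delta,
\end{equation}
since each coordinate is eventually equal to the corresponding coordinate of $[x]_\delta$. Let $S:B\to B$ be the shift $[x]_\xi\mapsto[x]_{\xi+1}$, and let $E:B\to B$ be the projection onto the positions with $\xi=0$. Let $\sigma:B\to A$ send $[x]_\xi$ to $x$, for $x\in X_j$ and $\xi\leq\alpha_j$.

Put $M=A\oplus B$, with the product topology. It carries six linear operators: the projection onto $A$, and the maps $p,q,S,E,\sigma$, each extended by zero on the other summand. A morphism $g:X\to X'$ induces, with $g_e=g_{t(e)}$, a continuous linear map $M\to M'$ that commutes with these operators. This assignment is linear, functorial and faithful.

We claim that every continuous linear map $h:M\to M'$ commuting with the six operators arises in this way. Such a map has the form $h_A\oplus h_B$. Fix $j$ and $x\in X_j$. Since $h_B$ commutes with $E$, we have $h_B[x]_0=\sum_l[y_l]_0$ for some $y_l\in X'_l$, almost all zero. Using $S$ at successor stages and \eqref{limit} at limit stages, we obtain
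\begin{equation}\label{shifted}
h_B[x]_\xi=\sum_l[y_l]_\xi\qquad\text{for every ordinal }\xi.
\end{equation}
Taking $\xi=\alpha_j+1$ shows that $y_l=0$ whenever $\alpha_l>\alpha_j$. Applying $\sigma$ to \eqref{shifted} with $\xi=0$ and with $\xi=\alpha_j$ then gives $\sum_ly_l=h_A(x)=y_j$. Hence $y_l=0$ for $l\neq j$. Thus $h_A$ restricts to a continuous linear map $g_j:X_j\to X'_j$, and $h_B[x]_\xi=[g_jx]_\xi$. Since $\bigoplus_jX_j$ is dense in $A$ and $A'$ is Hausdorff, $h_A=\prod_jg_j$. Commutation with $p$ now gives $g_e=g_{t(e)}$, and commutation with $q$ gives $\varphi'_eg_{s(e)}=g_e\varphi_e$. This proves the claim.

Finally, equip $M\oplus M$ with the product topology and with the nine topologies $\tau_N$ of \ref{fine}, where $N$ runs through $M\oplus0$, $0\oplus M$, the diagonal, and the graphs of the six operators. A linear map $M\oplus M\to M'\oplus M'$ respects the first three submodules iff it has the form $h\oplus h$. It then respects the six graphs iff $h$ commutes with the six operators, and it is continuous for the product topologies iff $h$ is continuous. So $X\mapsto M\oplus M$ is the required functor.
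\end{proof}

\section{Replacing finitely many topologies by one}
\label{merging}

In this section we fix $n\geq1$ and construct a fully faithful linear functor $\TMod_n\to\TMod$. It will have the form $M\mapsto M\otimes L$ for a single module $L$ of measurable functions.

\subsection{A rigid module of measurable functions}

\begin{para}\label{measurable}
Let $\mu$ be Lebesgue measure on $\Omega=[0,1]$, and partition $\Omega$ into intervals $\Omega_0,\dots,\Omega_n$ of positive length. Let $D$ be the discrete group $\Q/\Z$ if $\K=\Z$, and let $D=\K$ otherwise. In each case, the linear maps into $D$ separate the points of every module. Let
\[ P=L^0(\Omega,\K),\qquad P'=L^0(\Omega_0,D) \]
be the modules of measurable functions modulo equality almost everywhere, with the topology of convergence in measure. Both are separable and complete metrizable topological modules. The module $P$ is connected, since $t\mapsto x\,1_{[0,t]}$ is a path from $0$ to $x$.

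If $\K$ is a field, then $P$ has no nonzero continuous linear functional. Indeed, such a functional is bounded on a neighbourhood of $0$. That neighbourhood contains the subspace of functions supported in any sufficiently short interval, so the functional vanishes on these subspaces, and they span $P$.

For $d\in D$, define a continuous linear map $\rho_d:P\to P'$ by $(\rho_dx)(t)=x(t)d$. It is nonzero if $d\neq0$. Let $\mathcal F$ be the set of continuous linear maps $P\to P'$ that are not of the form $\rho_d$. By separability, $|\mathcal F|\leq\cont$. Also $\mathcal F\neq\varnothing$, as one sees by precomposing a nonzero $\rho_d$ with multiplication by the indicator function of half of $\Omega_0$. We call a submodule of $P'$ \emph{small} if it is generated by fewer than $\cont$ elements. \qed
\end{para}

We shall use the following theorem of Mycielski \cite[19.1]{Kechris}. If $O$ is a nonempty Polish space without isolated points and $R_i\subseteq O^{m_i}$ ($i\in\mathbb N$) are meagre, then there is a Cantor set $C\subseteq O$ such that no tuple of pairwise distinct points of $C$ belongs to any $R_i$.

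\begin{lem}\label{avoid}
Let $\Sigma\subseteq P'$ be a small submodule, let $f\in\mathcal F$, and let $O\subseteq P$ be a nonempty open set. Then there is $e\in O$ such that $\rho_d(e)\notin\Sigma$ for all nonzero $d\in D$, and $f(e)+\rho_d(e)\notin\Sigma$ for all $d\in D$.
\end{lem}

\begin{proof}
Suppose first that $\K=\Z$, so that $|\Sigma|<\cont$. The maps $\rho_d$ ($d\neq0$) and $f+\rho_d$ ($d\in D$) form a countable family of nonzero continuous homomorphisms $\phi$. For each of them, $\{(x,y)\mid\phi x=\phi y\}$ is a proper closed subgroup of the connected group $P\times P$, and so is nowhere dense. By Mycielski's theorem, there is a Cantor set $C\subseteq O$ on which every such $\phi$ is injective. At most $\aleph_0\cdot|\Sigma|<\cont$ points of $C$ are sent into $\Sigma$ by some $\phi$, and any other point of $C$ will serve.

Now suppose that $\K$ is a field. We first show that the image of a nonzero continuous linear map $\phi:P\to P'$ is not small. By \ref{measurable}, $\phi$ has infinite rank. So the preimage of any finite-dimensional subspace is a proper subspace of $P$, and hence has empty interior. We can therefore choose $x_1,\dots,x_m$ successively in prescribed nonempty open sets so that $\phi x_1,\dots,\phi x_m$ are linearly independent. Thus the closed set of tuples in $P^m$ with dependent images is nowhere dense. Mycielski's theorem now gives $\cont$ elements of $P$ with linearly independent images.

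Let $\bar r,\bar f:P\to P'/\Sigma$ be induced by $\rho_1$ and $f$. It suffices to find $e\in O$ with $\bar re$ and $\bar fe$ linearly independent. By the previous paragraph, $\bar r$ has infinite rank. Suppose that $\bar re$ and $\bar fe$ are dependent for all $e\in P$, and write $\bar fe=c(e)\,\bar re$ whenever $\bar re\neq0$. If $\bar re$ and $\bar re'$ are independent, then $c(e)=c(e+e')=c(e')$. Comparing any two elements with a suitable third shows that $c$ is constant. The elements with $\bar re\neq0$ span $P$, so $f-\rho_c$ has its image in $\Sigma$. By the previous paragraph $f=\rho_c$, a contradiction.

Hence there is $e_0\in P$ with $\bar re_0$ and $\bar fe_0$ independent. Choose two linear functionals on $P'/\Sigma$ dual to these vectors, and fix $x\in O$. The determinant of their values at $\bar r(x+\lambda e_0)$ and $\bar f(x+\lambda e_0)$ is a monic quadratic polynomial in $\lambda$. So we may take $e=x+\lambda e_0$ for a suitable small $\lambda$.
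\end{proof}

\begin{prop}\label{frame}
There is a free submodule $L\subseteq P$, with a basis $\mathcal E$, having the following properties:
\begin{enumerate}[leftmargin=*]
\item If a finite sum $\sum_{e\in\mathcal E}\rho_{d_e}(e)$ is zero, then every $d_e$ is zero.
\item Every continuous linear map $L\to P'$ with image in $\sum_{d\in D}\rho_d(L)$ is the restriction of some $\rho_d$.
\item For $1\leq i\leq n$ and $\varepsilon>0$, there is a measurable set $A\subseteq\Omega_0$ with $\mu(A)<\varepsilon$ and $1_{\Omega_i\cup A}\in L$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose pairwise disjoint sets $A_{i,m}\subseteq\Omega_0$ of positive measure, for $1\leq i\leq n$ and $m\in\mathbb N$. Let $\mathcal E_0$ consist of the indicator functions of the sets $\Omega_i\cup A_{i,m}$. Choose a sequence $(f_\xi)_{\xi<\cont}$ that lists $\mathcal F$, and a sequence $(O_\xi)_{\xi<\cont}$ that lists a countable base of nonempty open subsets of $P$, allowing repetitions.

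We define $e_\xi\in O_\xi$ by recursion on $\xi<\cont$. Let $\Sigma_\xi$ be the submodule of $P'$ generated by the elements $f_\eta(e_\eta)$ with $\eta<\xi$ and the elements $\rho_d(e)$ with $d\in D$ and $e\in\mathcal E_0\cup\{e_\eta\mid\eta<\xi\}$. It is small, because $D$ is a countably generated module. Obtain $e_\xi$ by applying \ref{avoid} to $\Sigma_\xi$, $f_\xi$ and $O_\xi$.

Consider a relation with finitely many nonzero coefficients
\begin{equation}\label{relation}
\sum_{e\in\mathcal E_0}\rho_{d_e}(e)+\sum_{\xi<\cont}\big(\rho_{d_\xi}(e_\xi)+\epsilon_\xi f_\xi(e_\xi)\big)=0,\qquad\epsilon_\xi\in\{0,1\}.
\end{equation}
If $(d_\xi,\epsilon_\xi)\neq(0,0)$ for some $\xi$, then for the largest such $\xi$ the corresponding summand lies in $\Sigma_\xi$, contrary to the choice of $e_\xi$. So all these coefficients vanish. Then so do the $d_e$, because the $A_{i,m}$ are disjoint.

Let $\mathcal E=\mathcal E_0\cup\{e_\xi\mid\xi<\cont\}$, and let $L$ be the span of $\mathcal E$. We have just proved (1). A linear relation $\sum c_ee=0$ gives $\sum\rho_{c_ed}(e)=0$ for every $d\in D$, so that all $c_e=0$ by (1). Hence $\mathcal E$ is a basis of $L$. Property (3) holds because $\mu(A_{i,m})\to0$ as $m\to\infty$.

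For (2), note that $L$ is dense in $P$ and $P'$ is complete, so the given map extends to a continuous linear map $f:P\to P'$. If $f$ is not of the form $\rho_d$, then $f=f_\xi$ for some $\xi$. But $f_\xi(e_\xi)\in\sum_d\rho_d(L)$ would give a relation \eqref{relation} with $\epsilon_\xi=1$, which is impossible.
\end{proof}

\subsection{Tensoring with the rigid module}

\begin{para}\label{tensor}
Let $(M,\tau_1,\dots,\tau_n)$ be an object of $\TMod_n$, and let $\tau_0$ be the fine topology on $M$. An element $u=\sum_{k=1}^r m_k\otimes x_k$ of $M\otimes L$ determines a function $\hat u(t)=\sum_kx_k(t)m_k$ from $\Omega$ to $M$, well defined almost everywhere. Given $\varepsilon>0$ and $\tau_i$-open neighbourhoods $V_i$ of $0$ for $0\leq i\leq n$, put
\[ W(V_0,\dots,V_n;\varepsilon)=\big\{u\in M\otimes L\;\big|\;\mu\{t\in\Omega_i\mid\hat u(t)\notin V_i\}<\varepsilon\text{ for }0\leq i\leq n\big\}. \]
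The sets being measured are measurable, since they are preimages of closed subsets of $\K^r$.

These sets form a neighbourhood base at $0$ for a group topology, because $V'_i-V'_i\subseteq V_i$ for all $i$ implies that differences of elements of $W(V'_0,\dots,V'_n;\varepsilon/2)$ lie in $W(V_0,\dots,V_n;\varepsilon)$. If $\K$ is a field and the $V_i$ are balanced, then $W(V_0,\dots,V_n;\varepsilon)$ is balanced. It is also absorbing, since the sets $\{t\in\Omega_i\mid\lambda\hat u(t)\notin V_i\}$ decrease to the empty set as $|\lambda|$ decreases to $0$. So $M\otimes L$ is a topological module in all cases.

Two kinds of maps are continuous by the definition of this topology. For $m\in M$, the map $L\to M\otimes L$ given by $x\mapsto m\otimes x$ is continuous, because $\lambda\mapsto\lambda m$ is continuous for each $\tau_i$. For a linear map $\chi:M\to D$, the map
\[ c_\chi:M\otimes L\to P',\qquad m\otimes x\mapsto\rho_{\chi(m)}(x), \]
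is continuous, because it sends $u$ to $\chi\circ\hat u|_{\Omega_0}$ and $\chi$ is $\tau_0$-continuous. Every element of $M\otimes L$ is uniquely a finite sum $\sum_{e\in\mathcal E}m_e\otimes e$. So the maps $c_\chi$ separate points, by \ref{frame}(1), and $M\otimes L$ is Hausdorff. \qed
\end{para}

\begin{theo}\label{toone}
The assignments $M\mapsto M\otimes L$ and $g\mapsto g\otimes1$ define a fully faithful linear functor $\TMod_n\to\TMod$.
\end{theo}

\begin{proof}
A morphism $g$ of $\TMod_n$ is also continuous for the fine topologies, so $g\otimes1$ is continuous. The functor is faithful because $L$ is free and nonzero.

Let $h:M\otimes L\to M'\otimes L$ be a continuous linear map, and write
\[ h(m\otimes e)=\sum_{e'\in\mathcal E}g_{e'e}(m)\otimes e'\qquad(m\in M,\ e\in\mathcal E) \]
with linear maps $g_{e'e}:M\to M'$. Fix $m\in M$ and a linear map $\chi:M'\to D$. By \ref{tensor}, the map $x\mapsto c_\chi h(m\otimes x)$ is continuous, and its image lies in $\sum_d\rho_d(L)$. By \ref{frame}(2), it is the restriction of some $\rho_d$. Evaluating at $e$ and using \ref{frame}(1), we find that $\chi(g_{ee}m)=d$, and that $\chi(g_{e'e}m)=0$ for $e'\neq e$. Since the maps $\chi$ separate points, $g_{e'e}=0$ for $e'\neq e$, and $g=g_{ee}$ does not depend on $e$. Thus $h=g\otimes1$.

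It remains to show that $g$ is continuous from $\tau_i$ to $\tau'_i$ for $1\leq i\leq n$. Let $V'$ be a $\tau'_i$-open neighbourhood of $0$. By continuity, $h$ maps some $W(V_0,\dots,V_n;\varepsilon)$ into the neighbourhood
\[ \big\{u\in M'\otimes L\;\big|\;\mu\{t\in\Omega_i\mid\hat u(t)\notin V'\}<\mu(\Omega_i)\big\}. \]
Take $x=1_{\Omega_i\cup A}\in L$ as in \ref{frame}(3), with $\mu(A)<\varepsilon$. If $m\in V_i$, then $m\otimes x\in W(V_0,\dots,V_n;\varepsilon)$. The function determined by $h(m\otimes x)=g(m)\otimes x$ has the constant value $g(m)$ on $\Omega_i$, so $g(m)\in V'$. Hence $g(V_i)\subseteq V'$.
\end{proof}

\section{The embedding theorem}
\label{embedding}

We can now prove our main result.

\begin{theo}\label{main}
Let $\K$ be $\Z$, $\R$ or $\CC$. A linear category $\C$ admits a fully faithful linear functor into $\TMod$ iff it is concrete. In particular:
\begin{enumerate}[leftmargin=*]
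\item A preadditive category embeds fully and additively into Hausdorff topological abelian groups iff it admits a faithful additive functor to abelian groups.
\item A real or complex linear category embeds fully and linearly into Hausdorff topological vector spaces iff it admits a faithful linear functor to vector spaces.
\end{enumerate}
\end{theo}

\begin{proof}
The condition is necessary because the forgetful functor $\TMod\to\Mod$ is faithful. If $\C$ is concrete, we compose the fully faithful linear functors
\[ \C\longrightarrow\Rep(\Gamma)\longrightarrow\TMod_{10}\longrightarrow\TMod \]
of \ref{toquiver}, \ref{toten} and \ref{toone}.
\end{proof}

\begin{egg}
A linear category with a generating set $\mathcal G$ is concrete, by means of $\prod_{G\in\mathcal G}\C(G,-)$. If $U:\C\to\Mod$ is faithful, then so is $U^*:\C^\op\to\Mod$, by \ref{duality}. Hence \ref{main} applies to all small preadditive categories, to all Grothendieck categories, and to their opposites. It also shows that $\TMod^\op$ embeds fully into $\TMod$. \qed
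\end{egg}

\noindent For categories with one object, we obtain an unrestricted realization theorem:

\begin{cor}\label{rings}
Every real or complex algebra is isomorphic to the algebra of all continuous linear operators on a Hausdorff topological vector space. Every ring is isomorphic to the ring of all continuous endomorphisms of a Hausdorff topological abelian group, and this group may be taken to be metrizable.
\end{cor}

\begin{proof}
A $\K$-algebra is a linear category with one object, and it is concrete by its left regular representation. So \ref{main} gives everything except metrizability.

For the latter, we use the theorem of G\"obel and May \cite{GM} that every ring is isomorphic to the ring of those endomorphisms of some abelian group $M$ that preserve four given subgroups $N_1,\dots,N_4$. By \ref{fine}, this is the endomorphism ring of $(M,\tau_{N_1},\dots,\tau_{N_4})$ in $\TMod_4$. By \ref{toone}, it is therefore the endomorphism ring of $M\otimes L$. The sets $W(0,N_1,\dots,N_4;1/k)$, $k\geq1$, form a countable neighbourhood base at $0$ in this Hausdorff group, which is thus metrizable.
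\end{proof}

\noindent We next extend Prze\'zdziecki's theorem \cite{Prz} from graphs to arbitrary concrete categories, at the price of allowing a topology. We write $\K[S]$ for the free module on a set $S$.

\begin{cor}\label{linearize}
Let $\mathscr A$ be a category with a faithful functor $F:\mathscr A\to\Set$. Then there is a functor $G:\mathscr A\to\TMod$ such that the induced maps
\[ \K[\mathscr A(a,b)]\longrightarrow\TMod(Ga,Gb) \]
are isomorphisms. In particular, there are objects $X_\alpha$ of $\TMod$, indexed by all ordinals, with $\TMod(X_\alpha,X_\alpha)\cong\K$ and $\TMod(X_\alpha,X_\beta)=0$ for $\alpha\neq\beta$.
\end{cor}

\begin{proof}
Let $\C$ be the linear category with the objects of $\mathscr A$ and with $\C(a,b)=\K[\mathscr A(a,b)]$. Let $Ua$ be the free module on the set of finite sequences in $Fa$, including the empty sequence. Then $U$ extends to a linear functor on $\C$. Given distinct morphisms $f_1,\dots,f_r:a\to b$ of $\mathscr A$, some finite sequence in $Fa$ has pairwise distinct images under them. Hence $Uf_1,\dots,Uf_r$ are linearly independent. So $U$ is faithful on $\C$, and \ref{main} applies. For the last assertion, take $\mathscr A$ to be the discrete category on the ordinals.
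\end{proof}

\begin{rmk}
Neither the topology in \ref{main}(1) nor the lack of local convexity in \ref{main}(2) can be avoided. An abelian group whose endomorphism ring is a $\Q$-algebra is a rational vector space, so its endomorphism ring cannot be $\Q\times\Q$. Between any two nonzero Hausdorff locally convex spaces there is a nonzero operator of rank one, so no two of the spaces $X_\alpha$ of \ref{linearize} could be locally convex. \qed
\end{rmk}

\section{The orthogonal subcategory problem for topological modules}
\label{orthogonal}

Recall that an object $Y$ of a category is \emph{orthogonal} to a morphism $\theta:A\to B$ if every morphism $A\to Y$ factors uniquely through $\theta$. For a class $\Theta$ of morphisms, the full subcategory $\Theta^\perp$ of objects orthogonal to all members of $\Theta$ is closed under limits. The \emph{orthogonal subcategory problem} asks whether $\Theta^\perp$ is reflective.

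Freyd and Kelly \cite[4.1.3]{FK} gave a positive answer in a wide range of categories when $\Theta$ is a set. For proper classes, weak Vop\v enka's principle gives a positive answer in all locally presentable categories \cite[6.22]{AR}, and for abelian groups this principle is also necessary \cite{Prz}. For topological spaces the answer is negative \cite{TAR}. We conclude by showing that it is also negative for topological groups and topological vector spaces, regardless of large cardinal principles.

\begin{theo}\label{nonreflective}
There is a class $\Theta$ of morphisms of $\TMod$, all with the same domain, such that $\Theta^\perp$ is not reflective in $\TMod$. The same is true if $\Theta^\perp$ is formed in any category containing $\TMod$ as a full subcategory. In particular, the categories of topological groups, topological abelian groups and topological vector spaces, with or without the Hausdorff axiom, have full subcategories that are closed under limits but are not reflective.
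\end{theo}

\begin{proof}
We define a concrete linear category $\C$ with objects $z$, $a_\alpha$ and $b_\beta$, where $\alpha$ and $\beta$ range over the ordinals. The underlying modules of $z$, $a_\alpha$ and $b_\beta$ are $\K$, $\K^2$ and $\K$, respectively. The endomorphisms of each object are the scalars. The other nonzero hom-modules are as follows:
\begin{itemize}[leftmargin=*]
\item $\C(z,a_\alpha)$ has as basis the two coordinate inclusions $\theta_\alpha,\theta'_\alpha:\K\to\K^2$.
\item $\C(z,b_\beta)$ has as basis the identity map of $\K$, which we denote by $u_\beta$.
\item $\C(a_\alpha,b_\beta)$ has as basis the map $w_{\alpha\beta}$ given by $(x,x')\mapsto x+x'$ if $\alpha=\beta$, and by $(x,x')\mapsto x$ if $\alpha\neq\beta$.
\end{itemize}
These maps are closed under composition. We have $w_{\alpha\beta}\theta_\alpha=u_\beta$ and $w_{\beta\beta}\theta'_\beta=u_\beta$, while $w_{\alpha\beta}\theta'_\alpha=0$ for $\alpha\neq\beta$.

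By \ref{main}, we may regard $\C$ as a full subcategory of $\TMod$, and hence of the ambient category. Let $\Theta$ be the class of all $\theta_\alpha$. By fullness and the equation $w_{\alpha\beta}\theta_\alpha=u_\beta$, every $b_\beta$ lies in $\Theta^\perp$.

Suppose that $r:z\to Y$ is a reflection of $z$ into $\Theta^\perp$. For each $\alpha$, there is a unique $r_\alpha:a_\alpha\to Y$ with $r_\alpha\theta_\alpha=r$. There is only a set of morphisms $z\to Y$, so $r_\alpha\theta'_\alpha=r_\beta\theta'_\beta$ for some $\alpha\neq\beta$. Let $t:Y\to b_\beta$ satisfy $tr=u_\beta$. Since $b_\beta$ is orthogonal to $\theta_\alpha$ and $\theta_\beta$, we have $tr_\alpha=w_{\alpha\beta}$ and $tr_\beta=w_{\beta\beta}$. Therefore
\[ u_\beta=w_{\beta\beta}\theta'_\beta=tr_\beta\theta'_\beta=tr_\alpha\theta'_\alpha=w_{\alpha\beta}\theta'_\alpha=0, \]
a contradiction.
\end{proof}

\end{document}
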